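\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sch}{\mathcal S}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\sg}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Rapid decay of cusp forms and Voronoi summation for $\GL(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Voronoi \cite{V} showed in 1904 that a sum $\sum d(n)f(n)$, weighted by the
divisor function, can be expressed through a second such sum in which $f$ is
replaced by an integral transform. Formulas of this kind hold for the
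coefficients of cusp forms on $\GL(2)$, even with additive twists. The
corresponding formula for $\GL(3)$ was found by Miller and Schmid
\cite[Theorem~1.18]{MS}. In this paper we give a short and self-contained proof
of their theorem, in its original generality.

The idea is most easily explained for $\SL(2,\Z)$. A cusp form has as its
boundary value a periodic distribution $\tau(x)=\sum_{n\ne0}c_ne(nx)$, where
$e(x)=e^{2\pi ix}$. Automorphy relates $\tau$ near a rational point $r$ to $\tau$
near $\infty$. The relation is singular at $r$ itself, and before it can be used
one must know that $\tau$ is negligible there. Now if $h$ is a Schwartz function,
then up to a power of $t$,
\begin{equation}\label{gl2}
\int_\R\tau(r+tx)\,h(x)\,dx\quad\text{is the value of a smooth cusp form at}\quad
\begin{pmatrix}1&r\\0&1\end{pmatrix}\begin{pmatrix}t^{1/2}&0\\0&t^{-1/2}\end{pmatrix}.
\end{equation}
This point runs into the cusp both as $t\to0$ and as $t\to\infty$, so the integral
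decays rapidly at both ends. We shall call distributions with this property
\emph{flat}. Flatness is evidently preserved by the Fourier transform, and it is
just what is needed to define a Mellin transform. For $\GL(3)$, a single estimate
of the same kind takes care of all the singular points in the argument.

To state the theorem, we write $\Sch(\R)$ for the Schwartz space,
$S(n,m;c)=\sum_{x\in(\Z/c\Z)^*}e((nx+m\bar x)/c)$ for the Kloosterman sum, and
$M_\eta f(s)=\int_\R f(x)(\sg x)^\eta|x|^{s-1}dx$ for the signed Mellin transform,
continued meromorphically in $s$. Parameters $\lambda\in\C^3$ and
$\delta\in(\Z/2\Z)^3$ determine three characters of $\R^*$,
\[
\chi_j(x)=(\sg x)^{\delta_j}|x|^{\lambda_j}.
\]

\begin{thm}[Miller--Schmid]\label{main}
Let $a_{r,s}$ be the Fourier coefficients \eqref{coeff} of a cuspidal
$\GL(3,\Z)$-automorphic representation of $\GL(3,\R)$ with parameters
$\lambda,\delta$. Let $f=\chi_3f_0$ with $f_0\in\Sch(\R)$. If $q>0$, $c\neq0$,
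$(a,c)=1$ and $a\bar a\equiv1\pmod c$, then
\begin{equation}\label{voronoi}
\sum_{n\ne0}a_{q,n}\,e(-na/c)\,f(n)=\sum_{d|cq}\Bigl|\frac cd\Bigr|
\sum_{n\ne0}\frac{a_{n,d}}{|n|}\,S(q\bar a,n;qc/d)\,F\Bigl(\frac{nd^2}{c^3q}\Bigr),
\end{equation}
where $d$ runs over positive divisors and $F$ has the following properties.

{\rm a)} For fixed $f_0$ and $t\ne0$, $F(t)$ is an entire function of $\lambda$.
When $\re\lambda_1>\re\lambda_2>\re\lambda_3$, it is given by the repeated integral
\[
F(t)=\int_\R\int_\R\int_\R f\Bigl(\frac{x_1x_2x_3}t\Bigr)
\prod_{j=1}^3\bigl(\chi_j(x_j)^{-1}e(-x_j)\bigr)\,dx_3\,dx_2\,dx_1,
\]
which converges in the order shown.

{\rm b)} Suppose $f(-x)=(-1)^\eta f(x)$, and let $\delta_j'\in\{0,1\}$ be
congruent to $\delta_j+\eta$. For any $\sigma>\max_j\re\lambda_j-1$,
\[
F(x)=\frac{\sg(-x)^\eta}{4\pi^{5/2}i}\int_{\re s=\sigma}\pi^{-3s}
\Biggl(\prod_{j=1}^3i^{\delta_j'}\pi^{\lambda_j}
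\frac{\Gamma\bigl(\frac{s+1-\lambda_j+\delta_j'}2\bigr)}
{\Gamma\bigl(\frac{-s+\lambda_j+\delta_j'}2\bigr)}\Biggr)M_\eta f(-s)\,|x|^{-s}\,ds.
\]

{\rm c)} $F$ is smooth on $\R^*$, and it and all its derivatives decay rapidly at
infinity. List the indices $1,2,3$ in order of nondecreasing $\re\lambda_j$, and
let $m_j$ be the number of indices $i$ listed after $j$ such that $\chi_i/\chi_j$
is one of the monomials $1,x,x^2,\dots$. Then
\[
F\in\sum_{j=1}^3(\sg x)^{\delta_j}|x|^{1-\lambda_j}(\log|x|)^{m_j}\,\Sch(\R).
\]
\end{thm}

Schwartz functions vanishing to infinite order at $0$ are among the permitted $f$.
The three types of singularity described in \cite[\S5]{MS} are the cases of c) in
which the $m_j$, in the listed order, are $(0,0,0)$, $(1,0,0)$ and $(2,1,0)$. The
representation need not be spherical or a Hecke eigenspace, and $(\lambda,\delta)$
may come from any embedding into the principal series.

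Several proofs are known. The original one rests on a theory of distributions
vanishing to infinite order along submanifolds, which is the subject of the
separate paper \cite{MSinf}, and on an analysis of distributions supported on the
smaller Schubert cells. Goldfeld and Li \cite{GL1,GL2} gave analytic proofs for
Maass forms, that is, for spherical representations, by means of Whittaker
expansions. The adelic proofs of Miller--Schmid \cite{MSn} and Ichino--Templier
\cite{IT} use the $\GL(n)\times\GL(1)$ theory of Jacquet, Piatetski-Shapiro and
Shalika (see \cite{JPSS} for $n=3$), including its archimedean functional equation.
K{\i}ral and Zhou \cite{KZ} start from the Hecke relations and the functional
equations of all Dirichlet twists, and Jiang and Li \cite{JL} from the
Godement--Jacquet theory \cite{GJ}. The proof below needs none of these
ingredients. Beyond the definitions in the statement and classical real and complex
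analysis, its only input is Hermite's reduction of lattices in $\R^3$.

The algebraic frame of our argument belongs to Miller and Schmid. The three
identities of Proposition~\ref{ident}, which we derive afresh in homogeneous
coordinates, are from \cite[\S3]{MS}, and the way they produce Kloosterman sums is
from \cite[\S5]{MS}. The plan of obtaining functional equations from Mellin
transforms of distributions is also theirs \cite{MSinf}, \cite[\S6]{MS}. The rapid
decay of cusp forms goes back to Gelfand and Piatetski-Shapiro (see \cite{MSrd} for
smooth forms), and its use for analytic continuation, as in \cite{GL2}, goes back to
Hecke. Lemma~\ref{mellin} follows Tate \cite{T} and Weil \cite{W}, and the study of
a distribution at a point by dilation follows \L ojasiewicz \cite{L}. What appears
to be new is the observation, Lemma~\ref{flat}, that rapid decay controls the Fourier
components of the automorphic distribution directly. It makes the theory of
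\cite{MSinf} and the analysis on the smaller Schubert cells unnecessary.

The paper is arranged as follows. Section~\ref{auto} recalls the definitions and
proves rapid decay. Section~\ref{heis} contains the identities between Fourier
components, and Section~\ref{mell} the facts about Mellin transforms and the
definition of $F$. We prove \eqref{voronoi} in Section~\ref{vor}. Assertions
a)--c), which do not involve automorphic forms, are checked in Section~\ref{transf}.

\section{Automorphic distributions and rapid decay}\label{auto}

Suppose $\lambda_1+\lambda_2+\lambda_3=0$. Let $V^{-\infty}_{\lambda,\delta}$ be the
space of distributions $\tau$ on $\GL(3,\R)$ such that
\begin{equation}\label{induced}
\tau(gp)=|p_1/p_3|\,\prod_{j=1}^3\chi_j(p_j)^{-1}\,\tau(g)
\end{equation}
for all lower triangular $p$, with diagonal entries $p_1,p_2,p_3$. Let
$V^\infty_{\lambda,\delta}$ be the subspace of smooth functions. Distributions
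transform like functions, and we write their pairing with test functions as an
integral. We denote by $N$ the group of matrices
\[
n(x,y,z)=\begin{pmatrix}1&x&z\\&1&y\\&&1\end{pmatrix},
\]
and by $N_{x,z}$ and $N_{y,z}$ its abelian normal subgroups $\{y=0\}$ and $\{x=0\}$.

In the setting of Theorem~\ref{main}, evaluation of automorphic forms at the
identity gives a nonzero $\tau\in V^{-\infty}_{\lambda,\delta}$ which is left
invariant under $\GL(3,\Z)$. This is how the parameters $\lambda,\delta$ are defined
in \cite[\S2]{MS}. Cuspidality means that
\begin{equation}\label{cusp}
\int_{U(\Z)\backslash U}\tau(ng)\,dn=0\qquad\text{for } U=N_{x,z}\text{ and }U=N_{y,z}.
\end{equation}
We use no other property of $\tau$. The Fourier coefficients are defined by
\begin{equation}\label{coeff}
\int_0^1\tau(n(x,y,z))\,dz=\sum_{r,s\ne0}c_{r,s}\,e(rx+sy),\qquad
a_{r,s}=c_{r,s}\,\chi_1(r)\,\chi_3(s)^{-1}.
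\end{equation}
Terms with $rs=0$ are absent by \eqref{cusp}. As coefficients of a periodic
distribution, the $c_{r,s}$ grow at most polynomially.

Invariance under $-1$ forces $\sum\delta_j=0$, so that $\chi_1\chi_2\chi_3=1$. Scalar
matrices then act trivially, and we may work on $G=\SL(3,\R)$. Send $g\in G$ to the
pair $(w,u)$, where $w$ is the first row of $g^{-1}$ and $u$ is the last column of
$g$. This identifies the quotient of $G$ by the lower unipotent subgroup with
$\{(w,u): w\ne0,\ u\ne0,\ wu=0\}$. In these coordinates
\begin{equation}\label{homog}
\begin{gathered}
\tau(wg^{-1},gu)=\tau(w,u)\quad(g\in\SL(3,\Z)),\qquad
\tau(rw,su)=\xi_1(r)\,\xi_2(s)\,\tau(w,u)\quad(r,s\in\R^*),\\
\text{where}\quad \alpha(x)=|x|,\qquad \xi_1=\frac{\chi_1}{\alpha\chi_2},\qquad
\xi_2=\frac{\chi_2}{\alpha\chi_3}.
\end{gathered}
\end{equation}
The element $n(x,y,z)$ corresponds to
\begin{equation}\label{cell}
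w=(1,-x,xy-z),\qquad u=(z,y,1)^t.
\end{equation}
Thus $N$ parametrizes the open cell $\{w_1u_3\ne0\}$ of the flag manifold, the
compact space of pairs $(w,u)$ up to scaling.

For $v\in V^\infty_{-\lambda,\delta}$, the product $\tau v$ is a density on the flag
manifold. Its integral $\langle\tau,v\rangle$ is the usual $G$-invariant pairing. We
normalize it to equal $\int_N\tau v\,dx\,dy\,dz$ when $v$ is supported in the open
cell. The function
\[
\phi_v(g)=\langle\tau(g\,\cdot),v\rangle=\langle\tau,v(g^{-1}\cdot)\rangle
\]
is smooth on $\SL(3,\Z)\backslash G$ and satisfies \eqref{cusp} in place of $\tau$.

Every Schwartz function $H$ on $N\cong\R^3$ gives such a vector $v_H$: extend $H$ by
homogeneity, and by zero off the open cell. Indeed, on $|w|=|u|=1$, \eqref{cell} shows
that $|w_1u_3|^{-1}$ is bounded by a polynomial in $x,y,z$. Each derivative of $x,y,z$
and of the homogeneity factor is in turn bounded by a power of $|w_1u_3|^{-1}$. Every
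derivative of $v_H$ is therefore $O(|w_1u_3|^j)$ for all $j$, with constants bounded by
Schwartz seminorms of $H$. So $v_H$ is smooth and depends continuously on $H$. It
follows that $\tau|_N$ is tempered and, since $C_c^\infty$ is dense in $\Sch$, that
\begin{equation}\label{phiH}
\phi_{v_H}(g)=\int_N\tau(gn)\,H(n)\,dn\qquad\text{for upper triangular }g\in G.
\end{equation}

Let $\mu(g)$ be the length of a shortest nonzero vector in the lattice $\Z^3g$ of row
vectors. The next lemma is the classical rapid decay of cusp forms. We include the
standard proof.

\begin{lem}\label{decay}
For every $v\in V^\infty_{-\lambda,\delta}$ and $j\geq0$, $\phi_v(g)=O(\mu(g)^j)$
uniformly on $G$.
\end{lem}

\begin{proof}
The distribution $\tau$ has finite order on the flag manifold. When $|w|=|u|=1$, the
lengths of $wg$ and $g^{-1}u$ lie between $\|g\|^{-2}$ and $\|g\|^2$. Differentiating
the homogeneous function $v(wg,g^{-1}u)$ therefore gives
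\begin{equation}\label{moderate}
|\phi_v(g)|\le C_v\|g\|^B,\qquad\text{with $B$ independent of $v$.}
\end{equation}
Both $\phi_v$ and $\mu$ are $\SL(3,\Z)$-invariant. By Hermite's reduction
\cite[\S1]{B}, we may suppose that $g=npk$, with $n$ in a fixed compact subset of $N$,
$k\in\mathrm{SO}(3)$, and $p=\diag(p_1,p_2,p_3)$ positive with
$p_1/p_2,\,p_2/p_3\ge\sqrt3/2$. Let $Y$ be the larger of these two ratios. Since
$p_1p_2p_3=1$, we have $p_1\le Y$ and $p_3\ge1/Y$. Hence $\|g\|=O(Y)$ and
$\mu(g)\ge\min_ip_i\ge3/(4Y)$.

Take $U=N_{x,z}$ if $Y=p_1/p_2$, and $U=N_{y,z}$ otherwise. For a fixed $E$ in the Lie
algebra of $U$ we then have $g^{-1}Eg=O(1/Y)$. Differentiating the function
$n'\mapsto\phi_v(n'g)$ on the torus $U(\Z)\backslash U$ along $E$ amounts to replacing
$v$ by $(g^{-1}Eg)v$. Expand $g^{-1}Eg$ in a fixed basis of the Lie algebra of $G$ and
apply \eqref{moderate}. This shows that the derivatives of order $i$ of our function
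on the torus are $O(Y^{B-i})$. The function has mean zero, so it is itself
$O(Y^{B-i})$. Now take $i\ge B+j$.
\end{proof}

\section{Two Fourier series on the Heisenberg group}\label{heis}

By homogeneity $\tau$ can be restricted to the slices $w_1=1$ and $u_3=1$. On the first
we write $w=(1,-x,-z)$. Then $u_1$ is determined by $wu=0$, and $N_{x,z}$ acts by
translating $(x,z)$. On the second we write $u=(z,y,1)^t$. Then $w_3$ is determined, and
$N_{y,z}$ acts by translating $(z,y)$. We obtain two Fourier expansions,
\[
\tau=\sum_{k,m\in\Z}R_{k,m}(\mathbf u)\,e(kx+mz),\qquad
\tau=\sum_{m,\ell\in\Z}Q_{m,\ell}(\mathbf w)\,e(mz+\ell y).
\]
The coefficients are distributions in $\mathbf u=(u_2,u_3)^t\ne0$ and
$\mathbf w=(w_1,w_2)\neq0$, homogeneous with characters $\xi_2$ and $\xi_1$
respectively. For $g\in\SL(2,\Z)$, the invariance of $\tau$ under $\diag(1,g)$ and
$\diag(g,1)$ says that
\begin{equation}\label{sl2}
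R_{g\mathbf k}(\mathbf u)=R_{\mathbf k}(g^{-1}\mathbf u),\qquad
Q_{\mathbf mg}(\mathbf w)=Q_{\mathbf m}(\mathbf wg^{-1}),
\end{equation}
where $\mathbf k=(k,m)^t$ and $\mathbf m=(m,\ell)$.

We abbreviate $R_{k,m}(y,1)$ to $R_{k,m}(y)$, and $Q_{m,\ell}(1,-x)$ to $Q_{m,\ell}(x)$.
By \eqref{cell},
\begin{equation}\label{two}
\tau(n(x,y,z))=\sum_{k,m}R_{k,m}(y)\,e(kx+m(z-xy))=\sum_{m,\ell}Q_{m,\ell}(x)\,e(mz+\ell y).
\end{equation}
Since $\tau|_N$ is tempered, so are the coefficients, and both series converge in
$\Sch'(\R^3)$. The terms with $m=0$ are given by \eqref{coeff}:
\begin{equation}\label{abelian}
R_{q,0}(y)=\sum_{n\ne0}c_{q,n}\,e(ny),\qquad Q_{0,q}(x)=\sum_{n\ne0}c_{n,q}\,e(nx)
\qquad(q\neq0).
\end{equation}
For $m\ne0$ we put $\rho_{k,m}(y)=R_{k,m}(y+k/m)$ and
$\sigma_{m,\ell}(x)=Q_{m,\ell}(x-\ell/m)$. Our Fourier transform is
$\widehat h(y)=\int_\R h(x)e(-xy)\,dx$.

\begin{prop}\label{ident}
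Let $q>0$, $c\ne0$ and $a\bar a\equiv1\pmod c$. Then, as distributions on $\R^*$,
\begin{align*}
{\rm a)}\quad\rho_{\bar aq,cq}(y)&=\xi_2(-cy)\sum_{n\ne0}c_{q,n}\,
e\Bigl(-\frac{na}c-\frac n{c^2y}\Bigr),\\
{\rm b)}\quad\sigma_{cq,aq}(x)&=\xi_1(cx)\sum_{n\ne0}c_{n,q}\,
e\Bigl(\frac{n\bar a}c-\frac n{c^2x}\Bigr).
\end{align*}
For $m\ne0$, $\sigma_{m,\ell}$ depends only on $\ell$ modulo $m$, and in $\Sch'(\R)$,
\[
{\rm c)}\quad\rho_{k,m}(y)=\sum_{\ell\in\Z/m\Z}e(k\ell/m)\,\widehat\sigma_{m,\ell}(-my).
\]
\end{prop}

\begin{proof}
Choose $g=\left(\begin{smallmatrix}\bar a&b\\c&a\end{smallmatrix}\right)\in\SL(2,\Z)$. Then
\begin{align*}
g\,(q,0)^t&=(\bar aq,cq)^t,& g^{-1}(y+\bar a/c,\,1)^t&=(ay+1/c,\,-cy)^t,\\
(0,q)\,g&=(cq,aq),& (1,\,a/c-x)\,g^{-1}&=(cx,\,1/c-\bar ax).
\end{align*}
Insert these in \eqref{sl2}, remove the factors $-cy$ and $cx$ by homogeneity, and use
\eqref{abelian}. This proves a) and b).

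Left translation by $n(1,0,0)$ sends $(x,y,z)$ to $(x+1,y,z+y)$. Hence
$Q_{m,\ell+m}(x)=Q_{m,\ell}(x+1)$, that is, $\sigma_{m,\ell+m}=\sigma_{m,\ell}$. Next
equate the coefficients of $e(mz)$ in \eqref{two}, multiply by $e(mxy)h(y)$ with
$h\in\Sch(\R)$, and integrate over $y$:
\[
\sum_{k\in\Z}e(kx)\int_\R R_{k,m}(y)h(y)\,dy
=\sum_{\ell\in\Z}\sigma_{m,\ell}(x+\ell/m)\,\widehat h(-mx-\ell).
\]
The right side is the periodization of its terms with $0\le\ell<|m|$, each of which is a
tempered distribution times a Schwartz function. Its $k$-th Fourier coefficient may thus
be computed by unfolding:
\[
\int_\R R_{k,m}(y)h(y)\,dy=\sum_{\ell\in\Z/m\Z}e(k\ell/m)
\int_\R\sigma_{m,\ell}(x)\,\widehat h(-mx)\,e(-kx)\,dx.
\]
The last integral equals $\int_\R\widehat\sigma_{m,\ell}(k-my)h(y)\,dy$, and c) follows.
\end{proof}

\section{Mellin transforms}\label{mell}

For a character $\omega(x)=(\sg x)^\eta|x|^s$ of $\R^*$, with $\eta\in\{0,1\}$, we put
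$\re\omega=\re s$ and
\begin{equation}\label{gamma}
Mh(\omega)=\int_{\R^*}h(x)\,\omega(x)\,d^*x,\qquad
\gamma(\omega)=(-i)^\eta\,\pi^{1/2-s}\,
\frac{\Gamma\bigl(\frac{s+\eta}2\bigr)}{\Gamma\bigl(\frac{1-s+\eta}2\bigr)},
\end{equation}
where $d^*x=dx/|x|$. Holomorphy in $\omega$ refers to the variable $s$. For
$h\in\Sch(\R)$, integration by parts continues $Mh$ meromorphically and shows that it
decays rapidly in vertical strips. The function $\gamma$ grows at most polynomially
there. The poles of both are simple and lie among the characters $1,x^{-1},x^{-2},\dots$.
We shall use Tate's identities
\begin{equation}\label{tate}
M\widehat h(\omega)=\gamma(\omega)\,Mh(\alpha/\omega),\qquad
\gamma(\omega)\,\gamma(\alpha/\omega)=\omega(-1).
\end{equation}
The second is clear from \eqref{gamma}. The first holds for $0<\re\omega<1$ whenever $h$
and $\widehat h$ are integrable. To see this, take $k(x)=x^\eta e^{-\pi x^2}$ and integrate
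the equality $|t|^{-1}\int\widehat h(x)k(x/t)\,dx=\int h(y)\widehat k(ty)\,dy$ against
$\omega(t)\,d^*t$. Both double integrals converge absolutely, and
$M\widehat k(\omega)/Mk(\alpha/\omega)=\gamma(\omega)$. For $h\in\Sch(\R)$ the identity
continues to all $\omega$.

Given $T\in\Sch'(\R)$ and $h\in\Sch(\R)$, define a smooth function on $\R^*$ by
$T_h(t)=\int_\R T(tx)h(x)\,dx$. We call $T$ \emph{flat} if
\begin{equation}\label{defflat}
T_h(t)=O\bigl(\min(|t|,|t|^{-1})^j\bigr)\qquad\text{for every $h\in\Sch(\R)$ and $j\ge0$.}
\end{equation}
Then each $MT_h$ is entire. Dilates of a flat distribution are flat, and so is its Fourier
transform, because
\begin{equation}\label{hatT}
(\widehat T)_h(t)=|t|^{-1}\,T_{\widehat h}(1/t).
\end{equation}

\begin{lem}\label{mellin}
Let $T$ be flat. There is a meromorphic function $MT$ such that
\begin{equation}\label{defMT}
MT_h(\omega)=MT(\omega)\,Mh(\alpha/\omega)\qquad\text{for all }h\in\Sch(\R).
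\end{equation}
It has the following properties.

{\rm a)} $M\widehat T(\omega)=\gamma(\omega)\,MT(\alpha/\omega)$.

{\rm b)} Suppose that $T(x)=\xi(x)\sum_\nu C_\nu\,e(-\nu/x)$ on $\R^*$, where $\xi$ is a
character, $\nu$ runs over the nonzero points of a lattice in $\R$, and the $C_\nu$ grow at
most polynomially. Then
\[
MT(\omega)=\gamma\bigl((\xi\omega)^{-1}\bigr)\sum_\nu C_\nu\,(\xi\omega)(\nu)
\qquad(\re\omega\ll0).
\]
\end{lem}

\begin{proof}
Fix $\omega$ with $\re\omega<1$. The functional $I(h)=MT_h(\omega)$ is a pointwise limit of
tempered distributions, hence is one itself. It satisfies
$I(h(r\,\cdot))=(\omega/\alpha)(r)\,I(h)$ for $r\in\R^*$. By uniqueness of Haar measure, it
agrees on $\R^*$ with a constant multiple $MT(\omega)\,\omega^{-1}$ of the function
$\omega^{-1}$, which is locally integrable on $\R$. The difference is supported at $0$ and
obeys the same scaling law. It must vanish, since the $j$-th derivative of the delta
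function scales by $r^j$, whereas $\re(\omega/\alpha)<0$. This proves \eqref{defMT} for
$\re\omega<1$. The identity then continues $MT$ meromorphically, and so holds everywhere.

By \eqref{hatT}, \eqref{defMT} and \eqref{tate},
\[
M\widehat T(\omega)\,Mh(\alpha/\omega)=MT_{\widehat h}(\alpha/\omega)
=MT(\alpha/\omega)\,M\widehat h(\omega)
=MT(\alpha/\omega)\,\gamma(\omega)\,Mh(\alpha/\omega),
\]
which gives a). For b), we compute $MT$ using $h\in C_c^\infty(\R^*)$. Put
$k(x)=\xi(x)^{-1}x^{-2}h(1/x)$. Then $T_h(t)=\xi(t)\sum_\nu C_\nu\,\widehat k(\nu/t)$. For
$\re\omega\ll0$, absolute convergence allows termwise integration:
\[
MT_h(\omega)=M\widehat k\bigl((\xi\omega)^{-1}\bigr)\sum_\nu C_\nu\,(\xi\omega)(\nu).
\]
Now apply \eqref{tate}, and note that $Mk(\alpha\xi\omega)=Mh(\alpha/\omega)$.
\end{proof}

We can now define the function $F$ of Theorem~\ref{main}. For $\psi(x)=(\sg x)^\eta|x|^s$, let
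\begin{equation}\label{Phi}
\Phi(\psi)=Mf(\psi^{-1})\prod_{j=1}^3\gamma(\alpha\psi/\chi_j)
=\gamma(\alpha\psi/\chi_1)\,\gamma(\alpha\psi/\chi_2)\,M\widehat{f_0}(\alpha\psi/\chi_3);
\end{equation}
the two expressions agree by \eqref{tate}. The second shows that $\Phi$ decays rapidly in
vertical strips and is holomorphic for $\re s>\max_j\re\lambda_j-1$. With $\sigma$ in this
range, we put
\begin{equation}\label{defF}
F(x)=\frac1{4\pi i}\sum_{\eta=0,1}\int_{\re s=\sigma}\Phi(\psi)\,\psi(x)^{-1}\,ds.
\end{equation}
This function is smooth on $\R^*$ and independent of $\sigma$. Taking $\sigma$ large, we see
that it decays rapidly at infinity together with its derivatives. By Fourier inversion,
$MF=\Phi$ in the same half plane, where the integral $MF$ converges absolutely.

\section{The summation formula}\label{vor}

The following lemma is the analogue of \eqref{gl2}. We first deduce the summation formula
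from it, and give its proof afterwards.

\begin{lem}\label{flat}
For all $k,m\in\Z$ and $r\in\Q$, the distribution $R_{k,m}(r+y)$ is flat.
\end{lem}

Fix $a,\bar a,c,q$ as in Theorem~\ref{main}. For nonzero $n\in\Z$ and
$\nu\in(c^3q)^{-1}\Z$, put
\[
A_n=a_{q,n}\,e(-na/c),\qquad
B_\nu=\sum_{\substack{d|cq,\ n\ne0\\ nd^2=c^3q\nu}}\Bigl|\frac c{nd}\Bigr|\,
a_{n,d}\,S(q\bar a,n;qc/d).
\]
Both sequences grow at most polynomially, and \eqref{voronoi} asserts that
$\sum A_nf(n)=\sum B_\nu F(\nu)$. They are linked by the distribution
\[
T(y)=\chi_1(q)\,\xi_2(c)\,\rho_{\bar aq,cq}(y/c^2),
\]
which is flat by Lemma~\ref{flat}. We claim that, on $\R^*$,
\begin{equation}\label{pair}
T(y)=\xi_2(-y)\sum_nA_n\,\chi_3(n)\,e(-n/y),\qquad
\widehat T(x)=\xi_1(x)\sum_\nu B_\nu\,\frac{|\nu|}{\chi_1(\nu)}\,e(-\nu/x).
\end{equation}
The first identity is Proposition~\ref{ident}a), rewritten by means of \eqref{coeff}. For the
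second, part c) of the proposition gives
\[
\widehat T(x)=\chi_1(q)\,\xi_2(c)\,\Bigl|\frac cq\Bigr|\sum_{\ell\in\Z/cq\Z}
e(\bar a\ell/c)\,\sigma_{cq,\ell}(cx/q).
\]
Write $\ell=d\ell'$, where $d=(\ell,cq)$ and $\ell'$ is a unit modulo $cq/d$. By part b), with
$(\ell',cq/d,d)$ in place of $(a,c,q)$,
\[
e(\bar a\ell/c)\,\sigma_{cq,\ell}(cx/q)=\xi_1\Bigl(\frac{c^2x}d\Bigr)\sum_{n\ne0}c_{n,d}\,
e\Bigl(\frac{q\bar a\ell'+n\bar{\ell'}}{cq/d}\Bigr)\,e(-\nu/x),\qquad \nu=\frac{nd^2}{c^3q}.
\]
The sum over $\ell'$ produces $S(q\bar a,n;qc/d)$. Since $\chi_2\chi_3=\chi_1^{-1}$, the
remaining constants combine to
\[
\chi_1(q)\,\xi_2(c)\,\Bigl|\frac cq\Bigr|\,\xi_1\Bigl(\frac{c^2}d\Bigr)\,c_{n,d}
=\frac d{c^2q}\,\chi_1\Bigl(\frac{qc^2}{nd}\Bigr)\,(\chi_2\chi_3)\Bigl(\frac dc\Bigr)\,a_{n,d}
=\Bigl|\frac c{nd}\Bigr|\,\frac{|\nu|}{\chi_1(\nu)}\,a_{n,d}.
\]
This proves \eqref{pair}.

Consider the Dirichlet series $L(\psi)=\sum A_n\psi(n)$ for $\re\psi\ll0$, and
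$\widetilde L(\psi)=\sum B_\nu\psi(\nu)^{-1}$ for $\re\psi\gg0$. By \eqref{pair} and
Lemma~\ref{mellin}b),
\[
MT(\alpha\psi/\chi_2)=\xi_2(-1)\,\gamma(\chi_3/\psi)\,L(\psi),\qquad
M\widehat T(\chi_2/\psi)=\gamma(\alpha\psi/\chi_1)\,\widetilde L(\psi).
\]
Both series therefore continue meromorphically, and by Lemma~\ref{mellin}a),
\[
\gamma(\alpha\psi/\chi_1)\,\widetilde L(\psi)
=\xi_2(-1)\,\gamma(\chi_2/\psi)\,\gamma(\chi_3/\psi)\,L(\psi).
\]
Multiply by $\gamma(\alpha\psi/\chi_2)\gamma(\alpha\psi/\chi_3)$ and use \eqref{tate}. The signs
cancel because $\xi_2(-1)=(\chi_2\chi_3)(-1)$, and we are left with the functional equation
\begin{equation}\label{fe}
L(\psi)=\widetilde L(\psi)\prod_{j=1}^3\gamma(\alpha\psi/\chi_j).
\end{equation}

Finally we compare the continuous functions $\Theta(t)=\sum A_nf(n/t)$ and
$\widetilde\Theta(t)=\sum B_\nu F(\nu t)$ on $\R^*$. By \eqref{abelian} and Fourier inversion,
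\[
\Theta(t)=\frac{\chi_1(q)}{\chi_3(t)}\int_\R R_{q,0}\Bigl(-\frac ac+\frac yt\Bigr)\,
\widehat{f_0}(y)\,dy.
\]
Lemma~\ref{flat} shows that $\Theta$ decays rapidly at $0$ and at $\infty$. Hence
$M\Theta(\psi)$ converges absolutely for every $\psi$, and is entire. Termwise integration,
again justified by absolute convergence, gives
\[
M\Theta(\psi)=L(\psi)\,Mf(\psi^{-1})\quad(\re\psi\ll0),\qquad
M\widetilde\Theta(\psi)=\widetilde L(\psi)\,\Phi(\psi)\quad(\re\psi\gg0).
\]
The first of these identities persists for all $\psi$ by continuation. So \eqref{Phi} and
\eqref{fe} imply that $M\Theta=M\widetilde\Theta$ for $\re\psi\gg0$, where both integrals converge
absolutely. By uniqueness of Fourier transforms on $\R^*$, $\Theta=\widetilde\Theta$. At $t=1$
this is \eqref{voronoi}.

\begin{proof}[Proof of Lemma~\ref{flat}]
Fix $h\in\Sch(\R)$. It suffices to verify \eqref{defflat} for $t>0$, since $h(y)$ may be replaced
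by $h(-y)$. Let $p=\diag(p_1,p_2,p_3)\in G$ be the positive matrix with
\[
p_2/p_3=t,\qquad p_1=\min(p_2,p_3).
\]
Then $p_1=\min(t,t^{-1})^{1/3}$, and both $\beta=p_1/p_2$ and $\beta'=p_1/p_3$ lie in $(0,1]$.

We use the coordinates $n^*(x,y,z)=n(x,y,z+xy)$ on $N$, in which the first series in \eqref{two}
reads $\sum R_{k,m}(y)e(kx+mz)$. Choose $\kappa\in\Sch(\R^2)$, independent of $t$, whose Fourier
transform equals $1$ on the disc of radius $|mr-k|+|m|$ about the origin. Define
$H\in\Sch(N)$ by $H(n^*(x,y,z))=\kappa(x,z)h(y)$. For $g=n^*(x_0,r,z_0)\,p$, matrix
multiplication gives
\[
g\,n^*(x,y,z)=n^*(x_0+\beta x,\ r+ty,\ z_0+\beta'z-r\beta x)\,p.
\]
Hence, by \eqref{homog} and \eqref{phiH},
\begin{equation}\label{period}
\int_0^1\!\!\int_0^1\phi_{v_H}(g)\,e(-kx_0-mz_0)\,dx_0\,dz_0
=\frac{\xi_2(p_3)}{\xi_1(p_1)}\int_\R R_{k,m}(r+ty)\,h(y)\,dy;
\end{equation}
here the integral over $x$ and $z$ has contributed the factor
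$\widehat\kappa((mr-k)\beta,-m\beta')=1$.

Let $D\geq1$ be the denominator of $r$. Whatever $x_0$ and $z_0$ may be, the lattice $\Z^3g$
contains the two vectors
\[
(0,D,-Dr)\,g=(0,Dp_2,0),\qquad(0,0,1)\,g=(0,0,p_3).
\]
So $\mu(g)\le Dp_1$, and by Lemma~\ref{decay} the left side of \eqref{period} is $O(p_1^j)$ for
every $j$. The factor $\xi_1(p_1)/\xi_2(p_3)$ is bounded by a fixed power of $1/p_1$, and the
lemma follows.
\end{proof}

\section{The integral transform}\label{transf}

It remains to check that the function \eqref{defF} has properties a)--c) of Theorem~\ref{main}.
Property b) is its definition written out. If $f$ has parity $\eta$, only that parity contributes
to \eqref{defF}. By \eqref{gamma}, the three factors $\gamma(\alpha\psi/\chi_j)$ supply the displayed
product, the power $\pi^{-3/2-3s}$, and the sign $(-1)^{\delta_1'+\delta_2'+\delta_3'}=(-1)^\eta$.

\begin{proof}[Proof of {\rm a)}]
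Holomorphy in $\lambda$ is clear from \eqref{defF}, with $\sigma$ large, and the second expression
in \eqref{Phi}. Suppose now that $\re\lambda_1>\re\lambda_2>\re\lambda_3$, and define
\[
h_3=f_0,\qquad h_j(x)=\frac{\chi_{j+1}(x)}{|x|\,\chi_j(x)}\,\widehat h_{j+1}(1/x)\quad(j=2,1).
\]
Let $\mathcal B$ be the space of $k\in C^\infty(\R^*)$ such that every $(x\frac d{dx})^ik$ is bounded
and decays rapidly at infinity. It contains $\widehat h_3$. If it contains $\widehat h_{j+1}$, then
$h_j$ extends smoothly across $0$, and $h_j^{(i)}(x)=O(|x|^{-1-i-\epsilon})$ at infinity, with
$\epsilon=\re(\lambda_j-\lambda_{j+1})>0$. All the functions $(\frac d{dx})^l(x\frac d{dx})^ih_j$ are
then integrable, which implies $\widehat h_j\in\mathcal B$. Thus every $h_j$ and $\widehat h_j$ is
integrable.

For $u\ne0$ we have the absolutely convergent integral
\[
\int_\R(\chi_jh_j)(ux)\,\chi_j(x)^{-1}e(-x)\,dx=\frac{\chi_j(u)}{|u|}\,\widehat h_j(1/u).
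\]
For $j>1$ the right side is $(\chi_{j-1}h_{j-1})(u)$. Applying this for $j=3,2,1$ in turn, we find
that the repeated integral in a) converges to $|t|\,\chi_1(t)^{-1}\widehat h_1(t)$. This function
has Mellin transform $M\widehat h_1(\alpha\psi/\chi_1)$. By \eqref{tate},
\[
M\widehat h_j(\omega)=\gamma(\omega)\,Mh_j(\alpha/\omega)
=\gamma(\omega)\,M\widehat h_{j+1}(\omega\chi_j/\chi_{j+1})\qquad(j=1,2),
\]
first for $0<\re\omega<1$, and then for $\re\omega>0$ by continuation. Therefore
$M\widehat h_1(\alpha\psi/\chi_1)=\Phi(\psi)$ for $\re\psi>\re\lambda_1-1$, and the repeated integral
equals $F$.
\end{proof}

\begin{proof}[Proof of {\rm c)}]
Only the behavior at $0$ is still at issue. Moving the contour in \eqref{defF} to the left gives an
asymptotic expansion of $F$ at $0$, which may be differentiated termwise. Its terms are the residues
of $\Phi(\psi)\psi(x)^{-1}$. The $j$-th factor on the right of \eqref{Phi} has at most simple poles,
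and these occur only where
\begin{equation}\label{pole}
\psi(x)^{-1}=|x|\,\chi_j(x)^{-1}x^l\qquad\text{for some integer }l\ge0.
\end{equation}
Fix a pole $\psi$, and let $J$ be the set of indices $j$ satisfying \eqref{pole}. The residue is a
linear combination of the functions $\psi(x)^{-1}(\log|x|)^m$ with $0\le m<\#J$. If $j\in J$ and $i$
is listed after $j$, then $i\in J$ exactly when $\chi_i/\chi_j$ is one of $1,x,x^2,\dots$. So the
$m_j$ with $j\in J$ take the values $0,\dots,\#J-1$. Every term of the expansion is consequently a
multiple of $|x|\,\chi_j(x)^{-1}(\log|x|)^{m_j}x^l$ for some $j$ and some $l\geq0$.

By Borel's lemma on prescribed Taylor series, there are $k_j\in C_c^\infty(\R)$ such that
\[
F(x)-\sum_{j=1}^3|x|\,\chi_j(x)^{-1}(\log|x|)^{m_j}k_j(x)
\]
is a Schwartz function vanishing to infinite order at $0$. Such a function belongs to
$|x|\,\chi_j^{-1}\Sch(\R)$ for every $j$, in particular for the last index in the list, which has
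$m_j=0$. This proves c), and with it Theorem~\ref{main}.
\end{proof}

\end{document}
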